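\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage{fullpage}
\usepackage{times}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\sg}{sg}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}
\parskip 6pt

\title{An Elementary Route from Mock Theta Functions to Quantum Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Hikami's formulae expressing the SU(2)
  Witten--Reshetikhin--Turaev invariants of Seifert manifolds through
  Ramanujan's mock theta functions. It starts from the surgery definition, and
  quotes no identities other than the $q$-binomial theorem and the reciprocity
  of one-variable Gauss sums.
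\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In January 1920, in his last letter to Hardy, Ramanujan announced the mock
theta functions, and he took care to set them apart from the false theta
functions of Rogers~\cite{Rogers}. The two classes are nevertheless close. Many
of Ramanujan's series converge for $|q|>1$ as well, and there they are false
theta functions of $1/q$.

Topology entered with Lawrence and Zagier~\cite{LZ}. They identified the
Witten--Reshetikhin--Turaev (WRT) invariant $\tau_N$~\cite{Witten,RT} of the
Poincar\'e sphere with a radial limit of the false theta function attached to
the fifth order function $\chi_0(q)$. Hikami~\cite{H} found such a Seifert
manifold for each of the orders 3, 5, 6, 7 and 10, and for three further
series. His correspondence consists of eleven formulae, which involve twelve
$q$-series and ten manifolds.

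The known proofs have two halves. The first turns each $q$-series into a false
theta function. Ref.~\citen{H} does this with Bailey's lemma~\cite{Bailey} and
Slater's list~\cite{Slater}, which rests on the ${}_6\psi_6$ summation, while
the sixth order takes a separate computation with transformations of Andrews
and Fine. Mortenson~\cite{Mortenson} later treated the orders 5, 7 and 10 with
one conjugate Bailey pair, taking the Bailey pairs from Slater and
Warnaar~\cite{Warnaar} (see also Ref.~\citen{Wang} for related identities).

The second half identifies the radial limits with $\tau_N$. In
Refs.~\citen{HBrieskorn,HSpherical} it is deduced from the Lawrence--Rozansky
formula~\cite{LR} and values of $L$-functions, the spherical manifolds being
taken one at a time. Much more general results are now available, for Seifert
homology spheres~\cite{AM,FIMT} and for negative definite plumbings. For the
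latter Murakami~\cite{Murakami} proved the conjecture of Ref.~\citen{GPPV} by
multivariable Euler--Maclaurin expansions and an induction on trees. For the
homology spheres $\Sigma(2,3,6p\pm1)$ there is also a recent approach through
unified invariants and Bailey pairs~\cite{LOS}.

Our aim is to prove all eleven formulae directly from the definitions. In the
first half, the $q$-Pascal rule applied to two functions replaces the tables of
Bailey pairs, and one telescoping sum then evaluates all twelve series, the
sixth order included. In the second half, we write the only denominator of the
surgery formula as the limit of a series with Gaussian damping, centered so
that the radial limit appears at once. The singular colors drop out by parity,
and one calculation serves all ten manifolds. In three formulae we also correct
the phase printed in Ref.~\citen{H}; see Section~\ref{sec:discussion}.

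Sections~\ref{sec:false} and~\ref{sec:WRT} contain the two halves of the proof.
In Sections~\ref{sec:5th}--\ref{sec:10th} we read off the formulae order by
order. The last section treats the three remaining series and the phases.

Throughout, $N\geq2$ is an integer, and
\begin{equation*}
  \zeta^x=\E^{2\pi\I x/N},
  \qquad
  (x)_n=(x;q)_n=\prod_{j=0}^{n-1}(1-x\,q^j),
  \qquad
  \sg(k)=\begin{cases} 1, & k\geq 0,\\ -1, & k<0, \end{cases}
\end{equation*}
with $1/(q)_n=0$ for $n<0$. The value of a power series $F$ at a root of unity
$\xi$ always means the radial limit $\lim_{t\searrow0}F(\xi\,\E^{-t})$.
Likewise $q\to\zeta$ means $q^x=\zeta^x\E^{-tx}$ with $t\searrow0$. We take two
classical identities for granted:
\begin{itemize}
\item the $q$-binomial theorem,
  \begin{equation}
    \label{binomial}
    (-z)_L=\sum_{m=0}^L \frac{(q)_L}{(q)_m\,(q)_{L-m}}\,q^{m(m-1)/2}\,z^m ,
  \end{equation}
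\item the reciprocity of Gauss sums (see, \emph{e.g.}, Ref.~\citen{Jeffrey}),
  for integers $f\neq0$ and $\ell$,
  \begin{equation}
    \label{Gauss}
    G_f(\ell):=\sum_{a \bmod 2N}\zeta^{(fa^2+2\ell a)/4}
    =\E^{\frac{\pi\I}{4}\sg(f)}\sqrt{\frac{2N}{|f|}}\,
    \sum_{j \bmod f}\zeta^{-(\ell+2Nj)^2/(4f)} .
  \end{equation}
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{False Theta Functions}
\label{sec:false}

Let $\left(\frac{w}{3}\right)$ be the Legendre symbol, and let
$\chi_{12}(2k+1)=(-1)^k\left(\frac{2k+1}{3}\right)$. Thus $\chi_{12}(w)=1$ for
$w\equiv\pm1$ and $\chi_{12}(w)=-1$ for $w\equiv\pm5 \pmod{12}$. The two halves
of the proof will meet in the series
\begin{align}
  \Theta_r(q)&=\sum_{k\in\Z}\sg(k)\,(-1)^k\,q^{k(rk+2)},
  \\
  \Xi_r(q)&=\sum_{k\in\Z}\sg(k)\,\chi_{12}(2k+1)\,q^{k(rk+r-6)/6}
  \nonumber\\
  \label{Xi}
  &=\sum_{j\in\Z}\sg(j)\,(-1)^j
  \left(q^{j(3rj+r-6)/2}-q^{(3j+1)(rj+2)/2}\right).
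\end{align}
The two terms in the last line come from $k=3j$ and $k=-1-3j$.

\subsection{Limiting Values}

The following is in essence the leading term of the asymptotic expansions in
Refs.~\citen{LZ,Murakami}. We need no other term.

\begin{prop}
  \label{prop:limit}
  For real $\theta$ and $s$,
  \begin{equation}
    \label{limit}
    \lim_{t\searrow0}\sum_{m\ \mathrm{odd}}
    \sg(m)\,\E^{-\I m\theta}\,\E^{-t(m+s)^2}
    =\begin{cases}
      1/(\I\sin\theta), & \theta\notin\pi\Z,\\[1mm]
      -s\cos\theta, & \theta\in\pi\Z.
    \end{cases}
  \end{equation}
\end{prop}

\begin{proof}
  Call the sum $S$, and put $g(x)=\E^{-tx^2}$ and $F(m)=\sg(m)\,g(m+s)$. We have
  \begin{equation*}
    (2\I\sin\theta)^2\,S=\sum_{m\ \mathrm{odd}}\E^{-\I m\theta}
    \bigl(F(m+2)-2F(m)+F(m-2)\bigr).
  \end{equation*}
  The terms with $|m|\geq3$ are second differences of $g$ up to a phase, so
  their total is at most $4\int_{\mathbb{R}}|g''|=O(\sqrt t)$. The terms
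  $m=\pm1$ together tend to $4\I\sin\theta$. This gives the first case. For
  $\theta\in\pi\Z$ we pair $m$ with $-m$ and get
  \begin{equation*}
    S=\cos\theta\int_{-s}^{s}\ \sum_{m>0\ \mathrm{odd}}g'(m+v)\,\mathrm{d}v .
  \end{equation*}
  The inner sum differs from $\frac12\int_v^\infty g'=-\frac12g(v)$ by at most
  $\int_{\mathbb{R}}|g''|$, so it tends to $-\frac12$ uniformly for
  $|v|\leq|s|$.
\end{proof}

A periodic function of $k$ is a finite linear combination of exponentials
$\E^{-\I(2k+1)\theta}$. Proposition~\ref{prop:limit} therefore also shows that
every false theta function below has a radial limit at every root of unity.

\subsection{Finite Identities}

In the rest of this section we take $0<q<1$ and set $u=-q^{1/2}$. The series
identities to be deduced have both sides holomorphic in the unit disc of $q$ or
of $u$, so they hold in the whole disc. We call $(\alpha,\beta)$ a \emph{pair}
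if
\begin{equation}
  \label{pair}
  \beta_n=\sum_{k\in\Z}\frac{(q)_n\,\alpha(k)}{(q)_{n-k}\,(q)_{n+k+1}}
  \qquad(n\geq0).
\end{equation}
Up to normalization this is a Bailey pair relative to $q$. The pairs we need
are known~\cite{Rogers,Slater,Warnaar}. The idea of proving such identities by
recurrences goes back to Rogers and Schur~\cite{Schur}, and the use of
$q\to1/q$ is the duality of Andrews~\cite{Andrews}.

\begin{prop}
  \label{prop:pairs}
  The following are pairs, where $x\neq0$.
  \begin{equation*}
    \renewcommand{\arraystretch}{1.45}
    \begin{array}{c|l|l}
      & \alpha(k) & \beta_n\\ \hline
      \mathrm{P1} & \left(\frac{2k+1}{3}\right)q^{k(2k-1)/3} & 1/(q^{n+1})_n\\
      \mathrm{P2} & \left(\frac{2k+1}{3}\right)q^{k(k-2)/3} & q^{n(n-1)}/(q^{n+1})_n\\
      \mathrm{P3} & \cos(\pi k/2)\,q^{k(3k+2)/4} & 1/(q;q^2)_{n+1}\\
      \mathrm{P4} & \cos(\pi k/2)\,q^{3k(k+2)/4} & q^n/(q;q^2)_{n+1}\\
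      \mathrm{P5} & \cos(\pi k/2)\,q^{k(k+2)/4} & q^{n(n+1)/2}/(q;q^2)_{n+1}\\
      \mathrm{P6} & (-1)^k\,u^{k(3k-1)/2} & 1/(-u;u)_{2n}\\
      \mathrm{P7} & (-1)^k\,u^{k(3k+1)/2} & 1/(-u;u)_{2n+1}\\
      \mathrm{P8} & x^k\,q^{k(k+1)/2} & (-xq)_n\,(-1/x)_{n+1}/(q^{n+1})_{n+1}
    \end{array}
  \end{equation*}
\end{prop}

\begin{proof}
  For a function $a(w)$ on $\Z$ put
  \begin{equation*}
    \br{a(w)}_L=\sum_{l+m=L}\frac{a(m-l)}{(q)_l\,(q)_m},
  \end{equation*}
  so that $\alpha(k)=a(2k+1)$ and $\beta_n=(q)_n\br{a(w)}_{2n+1}$ form a pair.
  The bracket is unchanged by $w\to-w$, and so it vanishes on odd functions.
  Cancelling the factor $1-q^m$ of $(q)_m$ gives the $q$-Pascal rule
  \begin{equation}
    \label{Pascal}
    \br{a(w)}_L-q^{L/2}\br{q^{w/2}a(w)}_L=\br{a(w+1)}_{L-1}
    \qquad (L\geq1).
  \end{equation}
  Suppose that $q^{w/2}c(w)$ is odd, that is, $q^wc(w)=-c(-w)$, and put
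  $Z_L=\br{c(w)}_L$. We apply~\eqref{Pascal}, with $L+1$ for $L$, to $c(w)$,
  $q^{w/2}c(w)$ and $c(w+1)$ in turn. For $L\geq0$ this gives
  \begin{gather}
    \label{shift1}
    \br{c(w+1)}_L=Z_{L+1},
    \qquad
    \br{q^{w/2}c(w+1)}_L=q^{L/2}Z_{L+1},
    \\
    \label{shift2}
    \br{c(w+2)}_L=(1-q^{L+1})\,Z_{L+2}.
  \end{gather}
  In particular $Z_1=c(1)$ and $Z_2=c(2)/(1-q)$. A second symmetry of $c$ will
  close the recurrence.

  First take $c(w)=\left(\frac w3\right)q^{(w-1)(w-2)/6}$, for which
  $c(w+2)=-c(1-w)$. Then $(1-q^{L+1})Z_{L+2}=-Z_{L+1}$, whence
  $Z_{2n+1}=1/(q)_{2n}$. This is P1.

  Next take $c(w)=\sin(\pi w/4)\,q^{(w-2)(3w-2)/16}$, for which
  $c(2+w)=q^{w/2}c(2-w)$. Now~\eqref{Pascal} for $c(2-w)$ reads
  \begin{equation}
    \label{half}
    (1-q^{L/2})\br{c(2-w)}_L=Z_L .
  \end{equation}
  With~\eqref{shift2} we get $Z_L=(1-q^{L/2})(1-q^{L+1})Z_{L+2}$ for $L\geq1$,
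  and so
  \begin{equation*}
    (q)_n\,Z_{2n+2}=\frac{1}{(q;q^2)_{n+1}},
    \qquad
    (q)_n\,Z_{2n+1}=\frac{c(1)}{(q^{1/2})_n\,(-q)_n}=\frac{c(1)}{(-u;u)_{2n}} .
  \end{equation*}
  Since $c(2k+2)=\cos(\pi k/2)\,q^{k(3k+2)/4}$, the first formula
  and~\eqref{shift1} give P3 and P4. Since
  $c(2k+1)=c(1)\,(-1)^ku^{k(3k-1)/2}$, the second formula is P6, and
  with~\eqref{half} it gives P7.

  For P1 and P3 the relation~\eqref{pair} is an identity of rational functions
  of $q$. Replacing $q$ by $1/q$, and using
  $(q^{-1};q^{-1})_m=(-1)^mq^{-m(m+1)/2}(q)_m$, we obtain the new pair
  \begin{equation*}
    q^{k(k+1)}\cdot\alpha(k)\big|_{q\to1/q},
    \qquad
    (-1)^{n+1}q^{-(n+1)(n+2)/2}\cdot\beta_n\big|_{q\to1/q}.
  \end{equation*}
  This takes P3 to P5. It takes P1 to P2, after $k\to-1-k$ and multiplication
  by $-q$. Finally P8 is~\eqref{binomial} with $L=2n+1$, $z=x\,q^{-n}$ and
  $m=n+k+1$.
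\end{proof}

\subsection{A Telescoping Sum}

We need one case of Bailey's lemma~\cite{Bailey}, which can be checked
directly.

\begin{prop}
  \label{prop:sum}
  Let $P_n(z)=\prod_{j=1}^n(z-q^j)$. For $|z|<1$ and any pair with
  $\sum_k|\alpha(k)|<\infty$,
  \begin{equation}
    \label{sum}
    \sum_{n=0}^\infty P_n(z)\,\beta_n
    =\sum_{k=0}^\infty\frac{P_k(z)}{(z)_{k+1}}\,\bigl(\alpha(k)+\alpha(-1-k)\bigr).
  \end{equation}
\end{prop}

\begin{proof}
  Insert~\eqref{pair} on the left. The double series converges absolutely,
  because $\sum_n|P_n(z)|<\infty$ and $(q)_\infty\leq(q)_m\leq1$ for $m\geq0$.
  The coefficient of $\alpha(k)$ is
  \begin{equation*}
    T_k=T_{-1-k}=\sum_{n=0}^\infty t_k(n),
    \qquad
    t_k(n)=\frac{(q)_n\,P_n(z)}{(q)_{n-k}\,(q)_{n+k+1}} .
  \end{equation*}
  Fix $k\geq0$ and put $R(n)=(1-q^{n+k+1})\,t_k(n)$. Then
  \begin{equation*}
    (1-zq^k)\,t_k(n)-(z-q^k)\,t_{k-1}(n)=(1+q^k)\bigl(R(n)-R(n+1)\bigr).
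  \end{equation*}
  Indeed, with $x=q^k$ and $y=q^{n+1}$, this is
  $(q)_nP_n(z)/\bigl((q)_{n-k+1}(q)_{n+k+1}\bigr)$ times the identity
  \begin{equation*}
    (1-zx)(1-y/x)-(z-x)(1-xy)=(1+x)\bigl[(1-y/x)(1-xy)-(1-y)(z-y)\bigr].
  \end{equation*}
  Summing over $n$ gives $(1-zq^k)T_k-(z-q^k)T_{k-1}=2\delta_{k,0}$. As
  $T_{-1}=T_0$, we find $T_0=1/(1-z)$, and then $T_k=P_k(z)/(z)_{k+1}$.
\end{proof}

For $z=0$, and for $z=\pm u$ where $P_n(z)=z^n(z)_n$, formula~\eqref{sum}
becomes
\begin{align}
  \label{sum0}
  \sum_{n=0}^\infty(-1)^nq^{n(n+1)/2}\beta_n
  &=\sum_{k\in\Z}\sg(k)\,(-1)^kq^{k(k+1)/2}\alpha(k),
  \\
  \label{sumu}
  \sum_{n=0}^\infty z^n\,(z;u^2)_n\,\beta_n
  &=\sum_{k=0}^\infty z^k\,\frac{\alpha(k)+\alpha(-1-k)}{1-z^{2k+1}}
  \qquad(z=\pm u).
\end{align}
We shall use~\eqref{sumu} for P6 and P7. In both cases the denominator cancels,
because
\begin{equation}
  \label{cancel}
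  \alpha(k)+\alpha(-1-k)=
  \begin{cases}
    (1-u^{4k+2})\,\alpha(k) & \text{for P6},\\
    (1-u^{2k+1})\,\alpha(k) & \text{for P7}.
  \end{cases}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The WRT Invariant}
\label{sec:WRT}

Let $Y(p,r)$ be given by surgery on a $0$-framed unknot and three of its
meridians, with framings $(f_1,f_2,f_3)=(-2,p,r)$. We follow the conventions of
Refs.~\citen{HBrieskorn,HSpherical}. For $1/p+1/r>1/2$ we have
$Y(p,r)=M(2,p,r)$, and the linking matrix has signature $\sigma=0$. In
particular $Y(3,5)=\Sigma(2,3,5)$. The manifold $Y(3,7)$ is $\Sigma(2,3,7)$
with reversed orientation, and here $\sigma=2$.

Give the unknot the color $n$ and the meridians the colors $a_j$. The link is a
connected sum of Hopf links, and its colored Jones polynomial is
$[n]^{-2}\prod_j\zeta^{f_j(a_j^2-1)/4}[na_j]$, where
$[n]=\sin(\pi n/N)/\sin(\pi/N)$. The definition of the invariant~\cite{RT,KM},
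normalized by $\tau_N(S^3)=1$, thus reads
\begin{equation}
  \label{surgery}
  \tau_N\bigl(Y(p,r)\bigr)
  =\frac{4\,C^\sigma\,\zeta^{(2-p-r)/4}}{N^2\sin\frac{\pi}{N}}
  \sum_{n=1}^{N-1}\frac{1}{\sin\frac{\pi n}{N}}
  \prod_{j=1}^3\sum_{a=1}^{N-1}
  \zeta^{f_ja^2/4}\sin\frac{\pi a}{N}\,\sin\frac{\pi na}{N},
\end{equation}
with $C=\E^{-3\pi\I/4}\zeta^{3/4}$. Reversing the orientation conjugates
$\tau_N$.

Following Lawrence and Zagier~\cite{LZ}, we expand the reciprocal sine in a
series. The cancellation at $n=0,N$ in the proof below takes the place of the
``vanishing of weighted Gauss sums'', which is the hard step for general
plumbings~\cite{Murakami}.

\begin{prop}
  \label{prop:WRT}
  For every $r\geq2$,
  \begin{equation}
    \label{D}
    \zeta^{(r-2)/4}(\zeta-1)\,\tau_N\bigl(M(2,2,r)\bigr)
    =1-\Theta_r(\zeta^{1/4})
    +\I^{(r-2)N}\left(1-\Theta_r(-\zeta^{1/4})\right).
  \end{equation}
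  For $r=3,4,5$, with $h=6-r$ and
  $g_h(k)=\sum_{j\bmod h}\E^{2\pi\I j(Nj+2k)/h}$,
  \begin{multline}
    \label{E}
    \zeta^{(r-1)/4}(\zeta-1)\,\tau_N\bigl(M(2,3,r)\bigr)
    \\
    =\frac{1}{2\sqrt h}\,\lim_{q\to\zeta}\,\sum_{k\in\Z}
    \sg(k)\,\chi_{12}(2k+1)\,g_h(k)\,q^{k(rk-h)/(6h)} .
  \end{multline}
  Moreover
  \begin{equation}
    \label{237}
    \zeta^{-1}(\zeta-1)\,\tau_N\bigl(\Sigma(2,3,7)\bigr)=\tfrac12\,\Xi_7(\zeta).
  \end{equation}
\end{prop}

\begin{proof}
  Put $W=C^{-\sigma}\zeta^{(p+r-4)/4}(\zeta-1)\,\tau_N\bigl(Y(p,r)\bigr)$. The
  function $G_f$ of~\eqref{Gauss} is even and has period $2N$, and the sum over
  $a$ in~\eqref{surgery} equals
  $\frac14\bigl(G_{f_j}(n-1)-G_{f_j}(n+1)\bigr)$. Using the symmetry $n\to-n$
  and $\zeta-1=2\I\,\zeta^{1/2}\sin(\pi/N)$, we get
  \begin{equation*}
    W=\frac{1}{16N^2}\sum_{\varepsilon\in\{\pm1\}^3}
    \varepsilon_1\varepsilon_2\varepsilon_3
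    \sum_{\substack{n\bmod 2N\\ n\neq0,N}}
    \frac{\prod_jG_{f_j}(n+\varepsilon_j)}{\I\sin(\pi n/N)} .
  \end{equation*}
  In the term labelled $\varepsilon$ we replace $1/(\I\sin(\pi n/N))$ by the
  left side of~\eqref{limit}, with $\theta=\pi n/N$ and
  \begin{equation*}
    s=s_\varepsilon=-\frac{\varepsilon_1}{2}+\frac{\varepsilon_2}{p}
    +\frac{\varepsilon_3}{r}.
  \end{equation*}
  We may now restore $n=0$ and $n=N$. For these values
  $G_f(n+1)=G_f(n-1)$, so by Proposition~\ref{prop:limit} each contributes a
  multiple of
  $\sum_\varepsilon\varepsilon_1\varepsilon_2\varepsilon_3\,s_\varepsilon=0$.

  Write each $G_{f_j}$ as a sum over $a_j \bmod 2N$. The complete sum over $n$
  forces $a_1+a_2+a_3\equiv m\pmod{2N}$, and therefore
  \begin{gather}
    \label{master}
    W=\frac14\lim_{t\searrow0}\sum_{m\ \mathrm{odd}}\sum_\varepsilon
    \sg(m)\,\varepsilon_1\varepsilon_2\varepsilon_3\,
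    H(m,\varepsilon)\,\E^{-t(m+s_\varepsilon)^2},
    \\
    H(m,\varepsilon)=\frac{1}{2N}\sum_{a_1+a_2+a_3\equiv m}\zeta^{Q/4},
    \qquad
    Q=\sum_{j=1}^3(f_ja_j^2+2\varepsilon_ja_j).
    \nonumber
  \end{gather}
  The summand of~\eqref{master} is invariant under
  $(m,\varepsilon)\to(-m,-\varepsilon)$, so we may fix $\varepsilon_3$ and
  replace $\frac14$ by $\frac12$. With $v=m-b$ and $(a_1,a_2,a_3)=(v-a,a,b)$ we
  have
  \begin{equation}
    \label{Q}
    Q=(p-2)\,a^2+2a\,(2v+\varepsilon_2-\varepsilon_1)
    -2v\,(v-\varepsilon_1)+rb^2+2\varepsilon_3b .
  \end{equation}

  \emph{The case $p=2$.} Fix $\varepsilon_3=1$ and put
  $k=m+(\varepsilon_2-\varepsilon_1)/2$. The sum over $a$ is $2N$ for $b=k$ and
  $b=k+N$, and is zero otherwise. At $b=k$ we have $v\in\{0,\varepsilon_1\}$,
  so $Q=k(rk+2)$. Passing to $b=k+N$ adds $(r-2)N^2+2rkN$ to $Q$, modulo $4N$.
  Hence
  \begin{equation*}
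    H=\zeta^{k(rk+2)/4}\left(1+\I^{(r-2)N}(-1)^{rk}\right).
  \end{equation*}
  An odd $k$ arises twice, from $m=k$ and $\varepsilon_1=\varepsilon_2$. An even
  $k$ arises from $m=k\pm1$ and $\varepsilon_1=-\varepsilon_2=\pm1$. The sum of
  $\sg(m)\,\varepsilon_1\varepsilon_2$ over these is $-2\sg(k)(-1)^k$ for
  $k\neq0$, and $0$ for $k=0$. Finally $m+s_\varepsilon=k+1/r$, so the Gaussian
  in~\eqref{master} is $\E^{-t/r^2}\,\E^{-(t/r)\,k(rk+2)}$. The limit is thus a
  radial limit, and we obtain~\eqref{D}.

  \emph{The case $p=3$.} Fix $\varepsilon_3=-1$, let $h=6-r$, and put
  $w=2k+1=6m-3\varepsilon_1+2\varepsilon_2$. Then $w$ runs once through the
  integers prime to $6$, with $\sg(m)=\sg(k)$ and
  $\varepsilon_1\varepsilon_2\varepsilon_3=\chi_{12}(w)$. Completing the square
  in~\eqref{Q}, with $a'=a+2v+\varepsilon_2-\varepsilon_1$, gives
  \begin{equation*}
    Q=a'^2-\frac{(w-6b)^2-1}{6}+rb^2-2b
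    =a'^2-hb^2+4kb-\frac{2k(k+1)}{3}.
  \end{equation*}
  By~\eqref{Gauss} and $\sigma=1-\sg(h)$,
  \begin{equation*}
    H=\frac{G_1(0)\,G_{-h}(2k)}{2N}\,\zeta^{-k(k+1)/6}
    =\frac{\E^{\pi\I\sigma/4}}{\sqrt{|h|}}\,g_h(k)\,\zeta^{k(rk-h)/(6h)} .
  \end{equation*}
  Here $m+s_\varepsilon=(2rk-h)/(6r)$, whose square is $k(rk-h)/(9r)$ plus a
  constant. For $h>0$ the limit in~\eqref{master} is again radial, and we
  obtain~\eqref{E}. For $r=7$ we have $h=-1$, and the same formula gives
  $W=\frac{\I}{2}\,\overline{\Xi_7(\zeta)}$. As $C^2=\I\,\zeta^{3/2}$, this
  says $(1-\zeta)\,\tau_N\bigl(Y(3,7)\bigr)=\frac12\overline{\Xi_7(\zeta)}$,
  whose complex conjugate is~\eqref{237}.
\end{proof}

What remains is substitution. In each of the following sections the starred
series are those of Ref.~\citen{H}, obtained by putting $1/q$ for $q$ term by
term.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The 5th Order Mock Theta Function}
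\label{sec:5th}

From $\chi_0(q)=\sum_{n\geq0}q^n/(q^{n+1})_n$ we get
\begin{equation*}
  \chi_0^*(q)=2-\chi_0(1/q)
  =2-\sum_{n=0}^\infty\frac{(-1)^nq^{n(3n-1)/2}}{(q^{n+1})_n}.
\end{equation*}
The pair P2 in~\eqref{sum0} gives $\chi_0^*(q)=2-\Xi_5(q)$. Since $g_1=1$, the
case $r=5$ of~\eqref{E} is the formula of Lawrence and Zagier.

\begin{theorem}
  \label{thm:first}
  \begin{equation}
    \zeta\,(\zeta-1)\,\tau_N\bigl(\Sigma(2,3,5)\bigr)=1-\tfrac12\,\chi_0^*(\zeta).
  \end{equation}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The 3rd Order Mock Theta Functions}

Here the series, with $\omega$ taken in Fine's form as in Ref.~\citen{H}, are
\begin{align*}
  \phi(q)&=\sum_{n=0}^\infty\frac{q^{n^2}}{(-q^2;q^2)_n},
  &
  \phi^*(q)&=\phi(1/q)=\sum_{n=0}^\infty\frac{q^n}{(-q^2;q^2)_n},
  \\
  \omega(q)&=\sum_{n=0}^\infty\frac{q^n}{(q;q^2)_{n+1}},
  &
  \omega^*(q)&=-q^{-1}\omega(1/q)
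  =\sum_{n=0}^\infty\frac{(-1)^nq^{n(n+1)}}{(q;q^2)_{n+1}}.
\end{align*}

\begin{prop}
  We have $\phi^*(q)=2-\Xi_4(q)$ and $\omega^*(q)=\Theta_3(q)$.
\end{prop}

\begin{proof}
  By~\eqref{cancel}, the pair P6 in~\eqref{sumu} with $z=-u$ gives
  \begin{equation*}
    \phi^*(-u)=\sum_{k=0}^\infty u^{k(3k+1)/2}(1-u^{2k+1})
    =2-\sum_{l\in\Z}\sg(l)\,u^{l(3l-1)/2}.
  \end{equation*}
  Separating $l=2j$ from $l=2j+1$, we see from~\eqref{Xi} that the last sum is
  $\Xi_4(-u)$. The second identity is P5 in~\eqref{sum0}.
\end{proof}

Now take $r=4$ in~\eqref{E}, where $g_2=1+(-1)^N$, and $r=3$ in~\eqref{D}.

\begin{theorem}
  \begin{align}
    \zeta^{3/4}(\zeta-1)\,\tau_N\bigl(M(2,3,4)\bigr)
    &=\frac{\sqrt2}{4}\left(1+(-1)^N\right)\left(2-\phi^*(\zeta^{1/2})\right),
    \\
    \zeta^{1/4}(\zeta-1)\,\tau_N\bigl(M(2,2,3)\bigr)
    &=1-\omega^*(\zeta^{1/4})+\I^N\left(1-\omega^*(-\zeta^{1/4})\right).
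  \end{align}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The 7th Order Mock Theta Function}

From $\mathcal{F}_0(q)=\sum_{n\geq0}q^{n^2}/(q^{n+1})_n$ we get
\begin{equation*}
  \mathcal{F}_0^*(q)=\mathcal{F}_0(1/q)
  =\sum_{n=0}^\infty\frac{(-1)^nq^{n(n+1)/2}}{(q^{n+1})_n}.
\end{equation*}
The pair P1 in~\eqref{sum0} gives $\mathcal{F}_0^*(q)=\Xi_7(q)$, and we insert
this in~\eqref{237}.

\begin{theorem}
  \begin{equation}
    \label{thm237}
    \zeta^{-1}(\zeta-1)\,\tau_N\bigl(\Sigma(2,3,7)\bigr)
    =\tfrac12\,\mathcal{F}_0^*(\zeta).
  \end{equation}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The 6th Order Mock Theta Functions}

Three functions of this order take part:
\begin{align*}
  \varphi(q)&=\sum_{n=0}^\infty\frac{(-1)^nq^{n^2}(q;q^2)_n}{(-q)_{2n}},
  &
  \varphi^*(q)&=\varphi(1/q)=\sum_{n=0}^\infty\frac{q^n(q;q^2)_n}{(-q)_{2n}},
  \\
  \psi(q)&=\sum_{n=0}^\infty\frac{(-1)^nq^{(n+1)^2}(q;q^2)_n}{(-q)_{2n+1}},
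  &
  \psi^*(q)&=\psi(1/q)=\sum_{n=0}^\infty\frac{q^n(q;q^2)_n}{(-q)_{2n+1}},
  \\
  \rho(q)&=\sum_{n=0}^\infty\frac{q^{n(n+1)/2}(-q)_n}{(q;q^2)_{n+1}},
  &
  \rho^*(q)&=-q^{-1}\rho(1/q)=\sum_{n=0}^\infty\frac{(-q)^n(-q)_n}{(q;q^2)_{n+1}}.
\end{align*}

\begin{prop}
  \begin{align}
    \label{varphi}
    \varphi^*(q)&=\sum_{k\in\Z}\sg(k)\,(-1)^kq^{k(3k+1)/2},
    \\
    \label{psi}
    2\,\psi^*(q)&=\sum_{k\in\Z}\sg(k)\,(-1)^kq^{3k(k+1)/2},
    \\
    \label{rho}
    2\,\rho^*(q)&=\sum_{k\in\Z}\sg(k)\,(-1)^kq^{3k(k+1)}.
  \end{align}
\end{prop}

\begin{proof}
  By~\eqref{cancel}, the pairs P6 and P7 in~\eqref{sumu} with $z=u$ give
  \begin{equation*}
    \varphi^*(u)=\sum_{k=0}^\infty(-1)^ku^{k(3k+1)/2}(1+u^{2k+1}),
    \qquad
    \psi^*(u)=\sum_{k=0}^\infty(-1)^ku^{3k(k+1)/2}.
  \end{equation*}
  These are~\eqref{varphi} and~\eqref{psi}, with the terms $k$ and $-1-k$
  combined. For~\eqref{rho} we put P4 in~\eqref{sum} and let $z\searrow-1$. The
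  limit may be taken termwise, since $\beta_n=O(q^n)$, while
  $|P_n(z)|\leq(-q)_\infty$ and $(z)_{k+1}\geq1$ for $-1\leq z\leq0$. At $z=-1$
  we have $P_n(z)=(-1)^n(-q)_n$ and $P_k(z)/(z)_{k+1}=(-1)^k/2$, so that
  $2\rho^*(q)=\sum_{k\in\Z}\sg(k)(-1)^k\alpha(k)$. This is~\eqref{rho}.
\end{proof}

In~\eqref{E} with $r=3$ we split the sum as in~\eqref{Xi}. The terms $k=3j$
contribute $2-\varphi^*(q)$, with the weight $g_3(k)=1+2\E^{2\pi\I N/3}$. The
terms $k=-1-3j$ contribute $-2q^{1/3}\psi^*(q)$, with the weight
$g_3(k)=1-\E^{2\pi\I N/3}$. In~\eqref{D} with $r=6$ and $r=2$ we use
$\Theta_6(\pm q)=\varphi^*(q^4)$ and $\Theta_2(\pm q^3)=2\rho^*(q^2)$.

\begin{theorem}
  \begin{align}
    \zeta^{1/2}(\zeta-1)\,\tau_N\bigl(M(2,3,3)\bigr)
    &=\frac{1+2\,\E^{2\pi\I N/3}}{\sqrt3}\left(1-\tfrac12\,\varphi^*(\zeta)\right)
    \nonumber\\
    &\qquad-\frac{1-\E^{2\pi\I N/3}}{\sqrt3}\,\zeta^{1/3}\,\psi^*(\zeta),
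    \\
    \zeta\,(\zeta-1)\,\tau_N\bigl(M(2,2,6)\bigr)&=2\left(1-\varphi^*(\zeta)\right),
    \\
    (\zeta-1)\,\tau_N\bigl(M(2,2,2)\bigr)&=2\left(1-2\,\rho^*(\zeta^{1/6})\right).
  \end{align}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The 10th Order Mock Theta Functions}
\label{sec:10th}

The two series are
\begin{align*}
  \Psi(q)&=\sum_{n=0}^\infty\frac{q^{(n+1)(n+2)/2}}{(q;q^2)_{n+1}},
  &
  \Psi^*(q)&=-\Psi(1/q)=\sum_{n=0}^\infty\frac{(-1)^nq^{n(n+1)/2}}{(q;q^2)_{n+1}},
  \\
  X(q)&=\sum_{n=0}^\infty\frac{(-1)^nq^{n^2}}{(-q)_{2n}},
  &
  X^*(q)&=X(1/q)=\sum_{n=0}^\infty\frac{(-1)^nq^{n(n+1)}}{(-q)_{2n}}.
\end{align*}
The pairs P3 and P6 in~\eqref{sum0} give $\Psi^*(q)=\Theta_5(q)$ and
$X^*(u)=\sum_{k\in\Z}\sg(k)\,u^{k(5k+1)/2}$. The even part of $\Theta_5(q)$ is
therefore $X^*(q^8)$, so $\Theta_5(-q)=2X^*(q^8)-\Psi^*(q)$. We insert this
in~\eqref{D} with $r=5$.

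\begin{theorem}
  \begin{equation}
    \zeta^{3/4}(\zeta-1)\,\tau_N\bigl(M(2,2,5)\bigr)
    =1+\I^{-N}-(1-\I^{-N})\,\Psi^*(\zeta^{1/4})-2\,\I^{-N}X^*(\zeta^2).
  \end{equation}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussions}
\label{sec:discussion}

Hikami also proposed three series $D_5$, $D_6$ and $I_{12}$ as candidates for
the orders 2, 4 and 8. Their transforms $F^*(q)=-q^{-1}F(1/q)$ are
\begin{gather*}
  D_5^*(q)=\sum_{n=0}^\infty\frac{(-1)^nq^{n(n+1)/2}(-q)_n}{(q;q^2)_{n+1}},
  \qquad
  D_6^*(q)=\sum_{n=0}^\infty\frac{(-1)^nq^{n(n+1)/2}(-q^2;q^2)_n}{(q^{n+1})_{n+1}},
  \\
  I_{12}^*(q)=\sum_{n=0}^\infty\frac{(-1)^nq^{n(n+1)/2}(-q;q^2)_n}{(q^{n+1})_{n+1}}.
\end{gather*}

\begin{prop}
  We have $2D_5^*(q^2)=\Theta_2(q)$, $D_6^*(q)=\Theta_4(q)$ and
  $I_{12}^*(q^2)=\Theta_8(q)$.
\end{prop}

\begin{proof}
  Put P8 in~\eqref{sum0}. The right side is
  $\sum_{k\in\Z}\sg(k)(-x)^kq^{k(k+1)}$. For $x=1$, $\I$ and $\I\,q^{-1/2}$ the
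  numerator of $\beta_n$ is respectively
  \begin{equation*}
    2\,(-q)_n^2,\qquad(1-\I)\,(-q^2;q^2)_n,\qquad(1-\I\,q^{n+1/2})\,(-q;q^2)_n .
  \end{equation*}
  In the first case use $(q^{n+1})_{n+1}=(-q)_n(q;q^2)_{n+1}$, and in the other
  two take real parts.
\end{proof}

As $\Theta_r$ is an even function for even $r$, formula~\eqref{D} gives the
last three identities.

\begin{theorem}
  \label{thm:last}
  \begin{align}
    (\zeta-1)\,\tau_N\bigl(M(2,2,2)\bigr)&=2\left(1-2\,D_5^*(\zeta^{1/2})\right),
    \\
    \label{thm224}
    \zeta^{1/2}(\zeta-1)\,\tau_N\bigl(M(2,2,4)\bigr)
    &=\left(1+(-1)^N\right)\left(1-D_6^*(\zeta^{1/4})\right),
    \\
    \label{thm228}
    \zeta^{3/2}(\zeta-1)\,\tau_N\bigl(M(2,2,8)\bigr)
    &=\left(1+(-1)^N\right)\left(1-I_{12}^*(\zeta^{1/2})\right).
  \end{align}
\end{theorem}

Theorems~\ref{thm:first}--\ref{thm:last} are the eleven formulae of
Ref.~\citen{H}, for every $N\geq2$. Table~\ref{tab} records how each series was
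evaluated.

\begin{table}[htbp]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{cc|cc|c}
    order & series & pair & $z$ & manifold\\ \hline\hline
    3 & $\phi^*$ & P6 & $-u$ & $M(2,3,4)$\\
      & $\omega^*$ & P5 & $0$ & $M(2,2,3)$\\
    5 & $\chi_0^*$ & P2 & $0$ & $\Sigma(2,3,5)$\\
    6 & $\varphi^*$, $\psi^*$ & P6, P7 & $u$ & $M(2,3,3)$, $M(2,2,6)$\\
      & $\rho^*$ & P4 & $-1$ & $M(2,2,2)$\\
    7 & $\mathcal{F}_0^*$ & P1 & $0$ & $\Sigma(2,3,7)$\\
    10 & $\Psi^*$, $X^*$ & P3, P6 & $0$ & $M(2,2,5)$\\
    (2, 4, 8) & $D_5^*$, $D_6^*$, $I_{12}^*$ & P8 & $0$ & $M(2,2,r)$, $r=2,4,8$\\
    \hline
  \end{tabular}
  \medskip
  \caption{The twelve series as cases of~\eqref{sum}.}
  \label{tab}
\end{table}

In the June 2005 text of Ref.~\citen{H}, the first factors
of~\eqref{thm237}, \eqref{thm224} and~\eqref{thm228} are printed as
$\zeta^{-1/84}$, $1$ and $\zeta^{3/4}$. We have $\zeta^{-1}$, $\zeta^{1/2}$ and
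$\zeta^{3/2}$, and these corrections are forced. Indeed~\eqref{surgery} gives
$\tau_2=1$, so at $N=2$ both sides of our formulae are nonzero, while each
printed factor differs from ours. Our phase for $\Sigma(2,3,7)$ agrees with
Hikami's formula for $\Sigma(2,3,6p+1)$ as recalled in Ref.~\citen{LOS}. The
other eight formulae hold as printed.

Ref.~\citen{H} also describes modular transformation laws, terminating
expressions and some companion series. The correspondence does not depend on
them, and we have not treated them here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AM}
J.~E. Andersen and W.~E. Misteg{\aa}rd, \emph{Resurgence analysis of quantum
invariants of Seifert fibered homology spheres}, arXiv:1811.05376.

\bibitem{Andrews}
G.~E. Andrews, \emph{Multiple series Rogers--Ramanujan type identities},
Pacific J. Math. \textbf{114} (1984), 267--283.

\bibitem{Bailey}
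W.~N. Bailey, \emph{Identities of the Rogers--Ramanujan type}, Proc. London
Math. Soc. (2) \textbf{50} (1949), 1--10.

\bibitem{FIMT}
H.~Fuji, K.~Iwaki, H.~Murakami, and Y.~Terashima,
\emph{Witten--Reshetikhin--Turaev function for a knot in Seifert manifolds},
arXiv:2007.15872.

\bibitem{GPPV}
S.~Gukov, D.~Pei, P.~Putrov, and C.~Vafa, \emph{BPS spectra and 3-manifold
invariants}, J. Knot Theory Ramifications \textbf{29} (2020), 2040003.

\bibitem{H}
K.~Hikami, \emph{Mock (false) theta functions as quantum invariants}, Regul.
Chaotic Dyn. \textbf{10} (2005), 509--530, arXiv:math-ph/0506073.

\bibitem{HBrieskorn}
K.~Hikami, \emph{On the quantum invariant for the Brieskorn homology spheres},
Internat. J. Math. \textbf{16} (2005), 661--685, arXiv:math-ph/0405028.

\bibitem{HSpherical}
K.~Hikami, \emph{On the quantum invariants for the spherical Seifert
manifolds}, Comm. Math. Phys. \textbf{268} (2006), 285--319,
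arXiv:math-ph/0504082.

\bibitem{Jeffrey}
L.~C. Jeffrey, \emph{Chern--Simons--Witten invariants of lens spaces and torus
bundles, and the semiclassical approximation}, Comm. Math. Phys. \textbf{147}
(1992), 563--604.

\bibitem{KM}
R.~Kirby and P.~Melvin, \emph{The 3-manifold invariants of Witten and
Reshetikhin--Turaev for $sl(2,\mathbb{C})$}, Invent. Math. \textbf{105} (1991),
473--545.

\bibitem{LR}
R.~Lawrence and L.~Rozansky, \emph{Witten--Reshetikhin--Turaev invariants of
Seifert manifolds}, Comm. Math. Phys. \textbf{205} (1999), 287--314.

\bibitem{LZ}
R.~Lawrence and D.~Zagier, \emph{Modular forms and quantum invariants of
3-manifolds}, Asian J. Math. \textbf{3} (1999), 93--107.

\bibitem{LOS}
J.~Lovejoy, R.~Osburn, and M.~Storzer, \emph{Bailey pairs, Eichler integrals
and unified Witten--Reshetikhin--Turaev invariants}, arXiv:2605.15740.

\bibitem{Mortenson}
E.~Mortenson, \emph{On the dual nature of partial theta functions and
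Appell--Lerch sums}, Adv. Math. \textbf{264} (2014), 236--260, arXiv:1208.6316.

\bibitem{Murakami}
Y.~Murakami, \emph{A proof of a conjecture of Gukov--Pei--Putrov--Vafa},
arXiv:2302.13526.

\bibitem{RT}
N.~Reshetikhin and V.~G. Turaev, \emph{Invariants of 3-manifolds via link
polynomials and quantum groups}, Invent. Math. \textbf{103} (1991), 547--597.

\bibitem{Rogers}
L.~J. Rogers, \emph{On two theorems of combinatory analysis and some allied
identities}, Proc. London Math. Soc. (2) \textbf{16} (1917), 315--336.

\bibitem{Schur}
I.~Schur, \emph{Ein Beitrag zur additiven Zahlentheorie und zur Theorie der
Kettenbr\"uche}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1917),
302--321.

\bibitem{Slater}
L.~J. Slater, \emph{A new proof of Rogers's transformations of infinite
series}, Proc. London Math. Soc. (2) \textbf{53} (1951), 460--475.

\bibitem{Wang}
L.~Wang, \emph{New proofs of Ramanujan's identities on false theta functions},
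arXiv:1801.07956.

\bibitem{Warnaar}
S.~O. Warnaar, \emph{Partial theta functions. I. Beyond the lost notebook},
Proc. London Math. Soc. (3) \textbf{87} (2003), 363--395.

\bibitem{Witten}
E.~Witten, \emph{Quantum field theory and the Jones polynomial}, Comm. Math.
Phys. \textbf{121} (1989), 351--399.

\end{thebibliography}

\end{document}
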